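\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{Defi}[equation]{Definition}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}
\def\GG{\mathbb{G}}
\def\Cc{\mathcal{C}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Hc{\mathcal{H}}
\def\Kc{\mathcal{K}}
\def\Mc{\mathcal{M}}
\def\Sc{\mathcal{S}}
\def\k{\mathbf{k}}
\def\del{\partial}
\def\lra{\longrightarrow}
\def\ol{\overline}
\def\ul{\underline}
\def\op{\mathrm{op}}
\DeclareMathOperator{\cod}{codim}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\newcommand{\pf}{\noindent{\sl Proof:} }

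\title{Perverse sheaves and matrix diagrams: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kapranov and Schechtman classified the perverse sheaves on a complexified real hyperplane arrangement by matrix diagrams: systems of vector spaces indexed by pairs of real faces, contravariant in one index and covariant in the other. We give a short, self-contained proof of their theorem, including its compatibility with Verdier duality. Their Cousin complex construction is inverted by an ordinary cellular cochain complex, and duality, constructibility and perversity are read off from the two resulting formulas.
\end{abstract}

\tableofcontents

\addtocounter{section}{-1}

\section{Introduction}

\paragraph*{}
Fix a field $\k$ and an arrangement $\Hc$ of finitely many linear hyperplanes in $\RR^n$. The complexified hyperplanes stratify $\CC^n$, and $\Perv(\CC^n,\Hc)$ will stand for the category of perverse sheaves over $\k$ constructible for this stratification. The real hyperplanes cut $\RR^n$ into faces, which form a poset $\Cc$. So $\CC^n$ is cut into product cells $B+iA$ with $A,B\in\Cc$.

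Kapranov and Schechtman found two combinatorial models of $\Perv(\CC^n,\Hc)$, in \cite{KS1} and \cite{KS2}. The objects of the second are {\em matrix diagrams}, that is, families of vector spaces $E_{A,B}$, one for each product cell, such that:
\begin{itemize}
\item[(1)] $E_{A,B}$ is a contravariant functor of $A$ and a covariant functor of $B$.
\item[(2)] A structure map which changes one index and joins two cells of the same complex stratum is invertible.
\end{itemize}
The main theorem of \cite{KS2}, recalled as Theorem \ref{thm:main} below, asserts that matrix diagrams form a category equivalent to $\Perv(\CC^n,\Hc)$. It also asserts that Verdier duality, followed by the exchange of real and imaginary parts, corresponds to ``hermitian conjugation'' of diagrams. The purpose of this paper is to give a short proof of both statements.

\paragraph*{}
We begin by forgetting condition (2) and allowing complexes. Write $\Fc_{C,B}$ for the stalk of a cellular complex $\Fc$ on $B+iC$. The formulas
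\begin{equation}\label{eq:intro}
\Fc_{C,B}=\bigoplus_{A\ge C}E_{A,B}[-\cod A],\qquad
E_{A,B}=\bigoplus_{C\ge A}\Fc_{C,B}[\cod C],
\end{equation}
with the usual cellular differentials, are inverse to each other up to quasi-isomorphism. The theorem then results from three observations.
\begin{itemize}
\item[(i)] Verdier duality is linear duality followed by the first transform, applied in both indices. One of these two applications cancels, and what remains is hermitian conjugation (Proposition \ref{prop:dual}).

\item[(ii)] Condition (2) for $E$ and constructibility of $\Fc$ are one and the same condition on rows and columns. Both transforms preserve it (Proposition \ref{prop:smooth}).

\item[(iii)] $E$ lies in degrees $\le 0$ exactly when each $\Fc_{C,B}$ lies in degrees $\le\cod C$. For constructible $\Fc$ this is one half of perversity (Proposition \ref{prop:degree}). The other half follows by (i).
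\end{itemize}
We use only the basic formalism of sheaves \cite{KaS} and cellular homology. No result of \cite{KS1}, \cite{KS2} or \cite{DHST} is assumed.

\paragraph*{}
The proof in \cite{KS2} needs to know in advance the structure of the cohomology of a perverse sheaf with supports in the tubes $\RR^n+iA$, and imports it from \cite[\S\S3--4]{KS1}. It also uses the Bj\"orner--Ziegler stratification \cite{BZ} together with its mirror image, and a comparison of double complexes in the derived category. None of this is needed here, and the statement about tubes becomes a consequence (Proposition \ref{prop:cousin}). We do keep from \cite[\S6]{KS2} the functor from diagrams to sheaves, the use of monotonicity \eqref{eq:mono} to treat rows, and the device of checking half of perversity and dualizing.

Closest to this paper is the recent work of Dyckerhoff, Heine, Schneider and Tolmachov \cite{DHST}. They develop lax descent for $\infty$-categories of sheaves, derive from it a ``foliated Verdier duality'', and recover the classification for arrangements from its perverse $t$-exactness (see \S5.2 there). The principle that matrix diagrams come from a partial Verdier duality, valid at the derived level, is due to them, and their theory covers more general spaces and coefficients. We claim no priority for that derived statement. Our contribution is a direct route to it, with no descent theory and no higher categories: the equivalence rests on one explicit quasi-isomorphism, and each of (i)--(iii) takes a few lines.

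The transforms \eqref{eq:intro} in a single index are classical. They appear in the work of Shepard \cite{Sh}, Schneider \cite{Sc}, Vybornov \cite{V} and Curry \cite{Cu} on cellular sheaves and cosheaves. We reprove what is needed in \S\ref{sec:cell}, since we use it with its naturality.

\section{Preliminaries on arrangements}\label{sec:arr}

Choose an equation $f_H$ for each $H\in\Hc$. We do not require $\bigcap_{H\in\Hc}H=\{0\}$, so that everything applies to subarrangements of $\Hc$ as well.

The {\em faces} are the maximal subsets of $\RR^n$ on which every $f_H$ has constant sign ($+$, $-$ or $0$). They form the poset $\Cc$, where $A\le A'$ means $A\subset\ol{A'}$. Equivalently, each $f_H$ either vanishes on $A$ or has the same sign on $A$ and $A'$. We write $A<_1A'$ if moreover $\dim A'=\dim A+1$. Put
\[
\Hc^A=\{H\in\Hc\mid H\supset A\},\qquad U_A=\bigcup_{A'\ge A}A'.
\]
The star $U_A$ is an intersection of open half-spaces, one for each $H\notin\Hc^A$, so it is open and convex. Note that
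\begin{equation}\label{eq:mono}
A\le A'\quad\Longrightarrow\quad \Hc^{A'}\subset\Hc^A .
\end{equation}

A {\em flat} is an intersection of hyperplanes of $\Hc$, with $\RR^n$ allowed. As in \cite{KS2}, $\Sc^{(0)}$ is the stratification of $\CC^n$ by the connected sets
\[
L^\circ_\CC=L_\CC\setminus\bigcup_{H\not\supset L}H_\CC,\qquad L\text{ a flat},
\]
and $\Sc^{(2)}$ is the decomposition into the cells $B+iA$. These cells are the faces of the real arrangement $\Hc\times\Hc$ in $\CC^n=\RR^{2n}$ formed by all $H+i\RR^n$ and $\RR^n+iH$.

The hyperplane $H_\CC$ contains $B+iA$ if $H\in\Hc^A\cap\Hc^B$, and misses it otherwise. So each cell lies in one stratum, and the set $\Hc^A\cap\Hc^B$ tells which. We use the sign $\equiv$ for cells lying in the same stratum.

\begin{prop}\label{prop:cells}
Let $A_1\le A_2$ and $B_1\le B_2$.

(a) $B+iA_1\equiv B+iA_2$ if and only if $A_1$ and $A_2$ lie in one face of the subarrangement $\Hc^B$. The same holds with real and imaginary parts exchanged.

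(b) If $B_1+iA_1\equiv B_2+iA_2$, then $B_2+iA_1$ lies in the same stratum.

(c) The minimum of $\cod A$ over the cells $B+iA\subset L_\CC^\circ$ is $\cod L$.
\end{prop}

\pf (a) The signs of $f_H$ on $A_1$ and $A_2$ differ exactly for $H\in\Hc^{A_1}\setminus\Hc^{A_2}$. Both conditions say that no such $H$ belongs to $\Hc^B$.

(b) By \eqref{eq:mono}, the set $\Hc^{A_1}\cap\Hc^{B_2}$ lies between two equal sets.

(c) Such a cell has $A\subset L$, and $A+iA$ is such a cell when $A$ is open in $L$. \qed

\section{Preliminaries on cellular and perverse sheaves}\label{sec:cell}

All complexes are bounded, and constructible sheaves have finite-dimensional stalks. For a finite poset $P$, let $\Rep(P)$ be the category of functors from $P$ to finite-dimensional $\k$-vector spaces. Objects of $\Rep(\Cc^\op)$ are called {\em anti-representations} of $\Cc$. The linear dual $X^\vee$ of a complex of representations is obtained by dualizing all spaces, transposing all maps and negating degrees.

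A representation $F=(F_A,\gamma_{AA'})$ of $\Cc$ defines a sheaf on $\RR^n$, also denoted $F$. Its stalk along $A$ is $F_A$, and each $v\in F_A$ extends to a section over $U_A$ with value $\gamma_{AA'}v$ along $A'$.

\begin{lem}\label{lem:loc}
Let $Y$ be a union of faces. Then $F|_Y$ is locally constant if and only if $\gamma_{AA'}$ is invertible for all faces $A\le A'$ contained in $Y$.
\end{lem}

\pf On $U_A\cap Y$ we have a map from the constant sheaf $\ul{F_A}$ to $F$, with stalks $\gamma_{AA'}$. If these are invertible, $F$ is constant there. Conversely, a map of local systems which is invertible at a point of $A$ is invertible nearby, and every $A'\ge A$ comes arbitrarily close to that point. \qed

\begin{Defi}\label{def:Ksmooth}
Let $\Kc\subset\Hc$. A complex of representations or anti-representations of $\Cc$ is {\em $\Kc$-smooth} if its structure map for $A\le A'$ is a quasi-isomorphism whenever $A$ and $A'$ lie in one face of $\Kc$.
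\end{Defi}

This property is preserved by shifts, extensions and linear duality, and it persists when $\Kc$ is enlarged. For a complex of representations it means, by Lemma \ref{lem:loc}, constructibility with respect to the faces of $\Kc$.

Orient the faces, and let $[A:A']=\pm1$, for $A<_1A'$, be the incidence numbers. Given a complex $M$ of anti-representations and a complex $F$ of representations, put
\begin{equation}\label{eq:ST}
(SM)_C=\bigoplus_{A\ge C}M_A[-\cod A],\qquad
(TF)_A=\bigoplus_{C\ge A}F_C[\cod C].
\end{equation}
On the summand indexed by a face $D$, the differential is $(-1)^{\cod D}$ times the internal one, plus the structure maps to the adjacent summands multiplied by the incidence numbers. The evident projections make $SM$ a complex of representations. The evident inclusions make $TF$ a complex of anti-representations. In geometric terms, $SM$ is assembled from the constant sheaves $\ul{M_A}{}_{\ol A}$ on the closed faces, and $(TF)_A$ is the cellular complex computing $R\Gamma_c(U_A,F)[n]$. By definition,
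\begin{equation}\label{eq:transpose}
(SM)^\vee=T(M^\vee),\qquad (TF)^\vee=S(F^\vee).
\end{equation}
Filtering by the dimension of the summation index shows that {\em each complex in \eqref{eq:ST} is a successive extension of its displayed summands}. In particular, $S$ and $T$ preserve quasi-isomorphisms.

Let $D^b_\Cc(\RR^n)$ be the derived category of complexes of sheaves constructible with respect to the faces. We write $F^*=R\sHom(F,\ul\k)$ for the shifted Verdier dual. The following facts are well known, see \cite{Sh, Cu}. The argument for (a) is the one given in \cite[\S1D]{KS1}.

\begin{prop}\label{prop:cell}
(a) The functor $D^b\Rep(\Cc)\to D^b_\Cc(\RR^n)$ is an equivalence.

(b) There is a natural isomorphism $F^*\simeq S(F^\vee)$.

(c) There are quasi-isomorphisms $F\to STF$ and $TSM\to M$, natural at the level of complexes.
\end{prop}

\pf Let $j:A\hookrightarrow\RR^n$ be a face. Its intersections with balls are convex, so $Rj_*\ul\k=\ul\k_{\ol A}$. By adjunction, for a single representation $F$,
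\begin{equation}\label{eq:hom}
R\sHom(F,\ul\k_{\ol A})=Rj_*R\sHom(j^{-1}F,\ul\k)=\ul{F_A^\vee}{}_{\ol A}.
\end{equation}

(a) By \eqref{eq:hom}, the space $\Ext^p(F,\ul\k_{\ol A})$, computed in sheaves, is $F_A^\vee$ for $p=0$ and zero otherwise. The same holds in $\Rep(\Cc)$, where $\ul\k_{\ol A}$ is the injective object representing $F\mapsto F_A^\vee$. The $\ul\k_{\ol A}$ generate $D^b\Rep(\Cc)$, so the functor is fully faithful. Its image contains the sheaves $j_!\ul\k$, which generate $D^b_\Cc(\RR^n)$.

(b) Let $\k$ be the constant anti-representation. Then $(S\k)_C$ is the complex of cellular Borel--Moore chains of $U_C\cong\RR^n$, with the top chains in degree $0$. So an orientation of $\RR^n$ makes $S\k$ a resolution of $\ul\k$. Its terms are sums of sheaves $\ul\k_{\ol A}$, hence \eqref{eq:hom} gives $F^*\simeq\sHom^\bullet(F,S\k)\simeq S(F^\vee)$.

(c) We have
\[
(STF)_C=\bigoplus_{C\le A\le D}F_D[\cod D-\cod A].
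\]
Put $\varepsilon_A=(-1)^{p(p-1)/2}$, where $p=\cod A$. Let $\eta$ send $v\in F_C$ to the element with components $\varepsilon_A\gamma_{CA}v$ in the summands $A=D$, and zero elsewhere. This is compatible with the structure maps and the internal differentials. For $A<_1D$, the $(A,D)$-component of $d\eta(v)$ is
\[
\bigl((-1)^{\cod A}\varepsilon_A+\varepsilon_D\bigr)\,[A:D]\,\gamma_{CD}v=0 .
\]
So $\eta:F\to STF$ is a natural map of complexes.

The summands with $D\ne C$ form a subcomplex $N\subset(STF)_C$ with quotient $F_C$, and $\eta$ induces $\pm\mathrm{Id}$ on this quotient. Filtering by $\dim D$, we see that $N$ is a successive extension of the complexes $F_D\otimes K_{C,D}$, $D>C$, up to shifts. Here $K_{C,D}$ has the basis $\{A\mid C\le A\le D\}$ and the incidence differential. This is the augmented chain complex of a nonempty convex polytope, namely a cross-section of the image of $\ol D$ in $\RR^n/\mathrm{span}(C)$. Hence $N$ is acyclic and $\eta$ is a quasi-isomorphism.

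The map $TSM\to M$ is the transpose of $\eta$ for $F=M^\vee$, by \eqref{eq:transpose}. \qed

\begin{cor}\label{cor:sub}
For every $\Kc\subset\Hc$, the functors $S$ and $T$ preserve $\Kc$-smoothness.
\end{cor}

\pf Let $M$ be $\Kc$-smooth. Then $M^\vee$ is constructible with respect to the faces of $\Kc$. So is $(M^\vee)^*$, by parts (a) and (b) for the arrangement $\Kc$. By part (b) for $\Hc$, this complex is $SM$. The claim for $T$ follows from \eqref{eq:transpose}. \qed

\vskip .2cm

We now pass to $\CC^n$ and adopt the normalization of \cite{KS2}. An $\Sc^{(0)}$-constructible complex $\Fc$ is {\em perverse} if both $\Fc$ and $\Fc^*$ satisfy the support condition
\begin{itemize}
\item[($P^-$)] $\ul H^p(\Fc)$ vanishes on $L_\CC^\circ$ for every flat $L$ and every $p>\cod L$.
\end{itemize}
As usual \cite{BBD}, the condition on $\Fc^*$ says that the cohomology of $\Fc$ with supports in $L^\circ_\CC$ vanishes in degrees $<\cod L$. The involution $\tau(x+iy)=y+ix$ maps each stratum to itself. So in this definition $\Fc^*$ can be replaced by the {\em twisted dual}
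\[
\Fc^\tau=\tau^{-1}\Fc^* .
\]

\section{Matrix diagrams and the classification theorem}\label{sec:main}

\begin{Defi}[\cite{KS2}]\label{def:MD}
A {\em matrix diagram} is an object $E=(E_{A,B})$ of $\Rep(\Cc^\op\times\Cc)$ such that, for $A_1\le A_2$ and $B_1\le B_2$:
\begin{itemize}
\item[($M'$)] $\del':E_{A,B_1}\to E_{A,B_2}$ is invertible if $B_1+iA\equiv B_2+iA$.
\item[($M''$)] $\del'':E_{A_2,B}\to E_{A_1,B}$ is invertible if $B+iA_1\equiv B+iA_2$.
\end{itemize}
Here $\del'$ and $\del''$ are the structure maps. Matrix diagrams form a full subcategory $\Mc_\Hc$.
\end{Defi}

The {\em hermitian conjugate} of a complex $E$ of representations of $\Cc^\op\times\Cc$ is given by $(E^\dagger)_{A,B}=(E_{B,A})^\vee$. This operation preserves $\Mc_\Hc$.

For $E\in\Mc_\Hc$, let $\Ec_A(E)$ be the sheaf on $\RR^n+i\ol A$ pulled back from the sheaf $E_{A,\bullet}$ on $\RR^n$, and extended by zero to $\CC^n$. The maps $\del''$, multiplied by the incidence numbers, define the complex
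\begin{equation}\label{eq:G}
\GG(E)=\Bigl\{\bigoplus_{\cod A=0}\Ec_A(E)\lra\bigoplus_{\cod A=1}\Ec_A(E)\lra\cdots\Bigr\},
\end{equation}
starting in degree $0$. This is the functor $\GG$ of \cite{KS2}, with the orientation lines trivialized.

\begin{thm}[Kapranov--Schechtman]\label{thm:main}
The functor $\GG$ is an equivalence $\Mc_\Hc\to\Perv(\CC^n,\Hc)$. It has a quasi-inverse $\EE$ with
\[
\EE(\Fc)_{A,B}=H^n_c(b+iU_A,\Fc),\qquad b\in B,
\]
and there are natural isomorphisms $\GG(E)^\tau\simeq\GG(E^\dagger)$ and $\EE(\Fc^\tau)\simeq\EE(\Fc)^\dagger$.
\end{thm}

The proof occupies \S\S\ref{sec:transform}--\ref{sec:perv}. In \S\ref{sec:compl} we check that $\EE$ agrees with the functor of the same name in \cite{KS2}.

\section{From diagrams to cellular complexes and back}\label{sec:transform}

Proposition \ref{prop:cell}(a), for the arrangement $\Hc\times\Hc$, identifies $D^b_{\Sc^{(2)}}(\CC^n)$ with $D^b\Rep(\Cc\times\Cc)$. We write $\Fc_{A,B}$ for the stalk on $B+iA$, so that $\tau^{-1}$ exchanges the two indices.

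Let $S_1,T_1$ denote $S,T$ applied in the first index, with the second index as a parameter of either variance. Define $S_2$ likewise. Comparing \eqref{eq:ST} with \eqref{eq:G}, we see that $\GG(E)=S_1E$.

\begin{prop}\label{prop:dual}
The functors
\[
S_1:D^b\Rep(\Cc^\op\times\Cc)\lra D^b_{\Sc^{(2)}}(\CC^n)
\]
and $T_1$ are mutually quasi-inverse equivalences. There is a natural isomorphism $(S_1E)^\tau\simeq S_1(E^\dagger)$.
\end{prop}

\pf The quasi-isomorphisms of Proposition \ref{prop:cell}(c) are natural, so they commute with the structure maps in the second index. This proves the first claim.

The cellular chain complex of a product is the tensor product of those of the factors. So, for suitable orientations of the product cells, the functor $S$ of $\Hc\times\Hc$ is $S_2S_1$. Now Proposition \ref{prop:cell}(b), formula \eqref{eq:transpose} and Proposition \ref{prop:cell}(c) give in turn
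\[
(S_1E)^*\simeq S_2S_1\bigl((S_1E)^\vee\bigr)=S_2S_1T_1(E^\vee)\simeq S_2(E^\vee).
\]
Exchanging the indices turns the left side into $(S_1E)^\tau$ and the right side into $S_1(E^\dagger)$. \qed

\section{Constructibility and perversity}\label{sec:perv}

Call a complex $X$ of representations of $\Cc\times\Cc$ or of $\Cc^\op\times\Cc$ {\em smooth} if
\begin{itemize}
\item each column $X_{\bullet,B}$ is $\Hc^B$-smooth, and
\item each row $X_{A,\bullet}$ is $\Hc^A$-smooth.
\end{itemize}
By Proposition \ref{prop:cells}(a), the smooth objects of $\Rep(\Cc^\op\times\Cc)$ are the matrix diagrams.

An object of $D^b\Rep(\Cc\times\Cc)$ is smooth if and only if it is $\Sc^{(0)}$-constructible. Indeed, by Lemma \ref{lem:loc}, constructibility means that all structure maps between cells of one stratum are quasi-isomorphisms. By Proposition \ref{prop:cells}(b), it is enough to test the maps which change one index. By part (a) of that proposition, these are the maps in the definition of smoothness.

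\begin{prop}\label{prop:smooth}
The functors $S_1$ and $T_1$ preserve smoothness.
\end{prop}

\pf Let $X$ be smooth, and let $Y$ be $S_1X$ or $T_1X$, according to the variance of $X$. The column $Y_{\bullet,B}$ is the transform of the column $X_{\bullet,B}$, so it is $\Hc^B$-smooth by Corollary \ref{cor:sub}.

The row $Y_{A,\bullet}$ is a successive extension of shifts of the rows $X_{A',\bullet}$ with $A'\ge A$. Each of these is $\Hc^{A'}$-smooth, and therefore $\Hc^A$-smooth by \eqref{eq:mono}. \qed

\begin{prop}\label{prop:degree}
Let $E\in D^b\Rep(\Cc^\op\times\Cc)$ be smooth and $\Fc=S_1E$. Then $\Fc$ satisfies ($P^-$) if and only if $H^p(E)=0$ for all $p>0$.
\end{prop}

\pf We show that both conditions are equivalent to
\begin{equation}\label{eq:bound}
H^p(\Fc_{C,B})=0\quad\text{for all }B,C\text{ and all }p>\cod C .
\end{equation}
By Proposition \ref{prop:smooth}, $\ul H^p(\Fc)$ is locally constant on each connected stratum $L^\circ_\CC$. Its vanishing there can thus be tested on any one cell. So \eqref{eq:bound} is equivalent to ($P^-$) by Proposition \ref{prop:cells}(c).

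Suppose that $E$ has cohomology in degrees $\le0$. Then each summand $E_{A,B}[-\cod A]$ of $\Fc_{C,B}$ has cohomology in degrees $\le\cod A\le\cod C$, which gives \eqref{eq:bound}. Conversely, \eqref{eq:bound} says that each summand $\Fc_{C,B}[\cod C]$ of $(T_1\Fc)_{A,B}$ has cohomology in degrees $\le0$, and $T_1\Fc\simeq E$. \qed

\vskip .2cm

\noindent{\sl Proof of Theorem \ref{thm:main}:} By Propositions \ref{prop:dual} and \ref{prop:smooth}, $S_1$ is an equivalence from the smooth objects of $D^b\Rep(\Cc^\op\times\Cc)$ to the $\Sc^{(0)}$-constructible complexes. If $E$ is smooth, so is $E^\dagger$, and $(S_1E)^\tau\simeq S_1(E^\dagger)$. By Proposition \ref{prop:degree}, $S_1E$ is therefore perverse if and only if neither $E$ nor $E^\dagger$ has cohomology in positive degrees. This means that $E$ has cohomology only in degree $0$.

The smooth objects with this property form the category $\Mc_\Hc$. Hence $\GG=S_1$ is an equivalence $\Mc_\Hc\to\Perv(\CC^n,\Hc)$, with quasi-inverse $\EE=H^0T_1$. The formula for $\EE$ holds because $(T_1\Fc)_{A,B}$ computes $R\Gamma_c(b+iU_A,\Fc)[n]$. The isomorphism $\GG(E)^\tau\simeq\GG(E^\dagger)$ is that of Proposition \ref{prop:dual}, and applying $\EE$ to it gives $\EE(\Fc^\tau)\simeq\EE(\Fc)^\dagger$. \qed

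\section{Complements and an example}\label{sec:compl}

\paragraph{Comparison with the original functor.}
Let $\lambda_A:\RR^n+iA\hookrightarrow\CC^n$ be the embedding of a tube, and let $Z_p$ be the closed union of the tubes with $\cod A\ge p$. The {\em Cousin complex} of $\Fc$ is formed by the objects $R\lambda_{A*}\lambda_A^!\Fc[\cod A]$ and the coboundary maps of the filtration by supports in the $Z_p$. In \cite[\S4]{KS2}, the matrix diagram of $\Fc$ is extracted from it: the $E_{A,B}$ are the stalks of these objects on $B$, the $\del'$ are their generalization maps, and the $\del''$ are the coboundaries with the incidence signs removed.

\begin{prop}\label{prop:cousin}
Let $\Fc\in\Perv(\CC^n,\Hc)$ and $E=\EE(\Fc)$. Then
\[
R\lambda_{A*}\lambda_A^!\Fc[\cod A]\simeq\Ec_A(E),
\]
and the Cousin complex of $\Fc$ is naturally isomorphic to \eqref{eq:G}. Consequently, the functor of \cite[\S4]{KS2} is isomorphic to $\EE$.
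\end{prop}

\pf We may take $\Fc=\GG(E)$. The sheaf $\Ec_A=\Ec_A(E)$ lies in the triangulated category generated by the constant sheaves on the sets $\ol B+i\ol A$. Each of these is a derived direct image from $B+iA\subset\RR^n+iA$. Hence $\Ec_A=R\lambda_{A*}\lambda_A^{-1}\Ec_A$.

The tubes are disjoint. So, by base change, $R\lambda_{D*}\lambda_D^!\Ec_A$ is $\Ec_A$ for $D=A$ and zero otherwise, which proves the displayed formula. In the same way, $R\ul\Gamma_{Z_p}\Ec_A$ is $\Ec_A$ for $\cod A\ge p$ and zero otherwise. Thus $R\ul\Gamma_{Z_p}\GG(E)$ is the subcomplex of \eqref{eq:G} formed by the terms of degree $\ge p$. The coboundary maps of this filtration are the differentials of \eqref{eq:G}, up to a conventional sign depending only on $p$. \qed

\paragraph{The case of a line.}
Let $n=1$, with the single hyperplane $0$ and the faces $-,0,+$. The second formula of \eqref{eq:intro} reads
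\[
E_{\pm,B}=\Fc_{\pm,B},\qquad
E_{0,B}=\Cone\bigl(\Fc_{0,B}\to\Fc_{+,B}\oplus\Fc_{-,B}\bigr).
\]
A complex constructible for $\{0\}\subset\CC$ is therefore perverse exactly when these nine complexes have cohomology only in degree $0$. For the skyscraper $\ul\k_{\{0\}}[-1]$ we get $E_{0,0}=\k$ and zero elsewhere. For the extension by zero of a local system of rank $r$ on $\CC\setminus\{0\}$, we get $\dim E_{0,0}=2r$, while the other eight spaces have dimension $r$.

\end{document}
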